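# Slater determinants minimize the two-particle entropy: a proof of the Carlen–Lieb–Reuvers conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlen, Lieb and Reuvers conjectured that, among all states of $N$ fermions, Slater determinants minimize the entropy and maximize the Hilbert–Schmidt norm of the two-particle reduced density matrix. We prove both statements for every $N$ and determine the cases of equality. We prove the $k$-particle version for $k=3$ and for $N\ge Ck^5$. For all $k$ and $N$ we obtain the conjectured entropy bound up to an additive constant $0.58$. We also prove the sharp dimension-free form of Yang's eigenvalue conjecture for $k=4$ and for $N\ge Ck^4$. The main tool is the diagonalization of exchange operators on two-column modules, which Friedmann, Hanlon, Stanley and Wachs used to study free LAnKes.

## 1. Introduction

Let $\mathfrak h=\mathbb C^d$, and write $\Lambda^n\subset\mathfrak h^{\otimes n}$ for the antisymmetric subspace. For a unit vector $\psi\in\Lambda^N$, put
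$$\gamma_k=\operatorname{Tr}_{k+1,\dots,N}|\psi\rangle\langle\psi|,\qquad \Gamma_k=\binom Nk\gamma_k,\qquad S(\gamma_k)=-\operatorname{Tr}\gamma_k\ln\gamma_k .$$
The operators $\Gamma_k$ and $\Gamma_{N-k}$ have the same nonzero eigenvalues. The Pauli principle says that $\|\Gamma_1\|\le1$ in operator norm. For a Slater determinant, $\Gamma_k$ is a projection of rank $\binom Nk$.

Slater determinants are expected to be the least entangled fermionic states, in the sense that every $\psi$ satisfies
$$\operatorname{Tr}\Gamma_k^2\le\binom Nk,\qquad S(\gamma_k)\ge\ln\binom Nk. \tag{1}$$
The first inequality implies the second, because $S(\gamma)\ge-\ln\operatorname{Tr}\gamma^2$. Carlen, Lieb and Reuvers conjectured (1) for $k=2$ [CLR, Conjectures 2.4 and 2.5]. The general statement is [R, Conjecture 5.10].

A related conjecture goes back to Yang [Y1]. Its sharp dimension-free form (see [CLR, §3] and [R, Conjecture 5.6]) says that, for even $N$ and $k$,
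$$\|\Gamma_k\|\le\binom{N/2}{k/2}. \tag{2}$$

### Previous results

- The case $k=1$ of (1) follows from the Pauli principle [Co].
- For $k=2$, Christiansen [C1] proved $\operatorname{Tr}\Gamma_2^2\le\frac54N^2$. This is asymptotically $5/2$ times the conjectured value.
- For general $k$, Visconti [V] proved $\operatorname{Tr}\Gamma_k^2\le C_kN^k$, and hence $S(\gamma_k)\ge k\ln N-O_k(1)$. Earlier entropy bounds, and the concavity of $k\mapsto S(\gamma_k)$, are due to Lemm [L].
- Yang [Y1] proved (2) for $k=2$. Yang [Y2] and Bell [B] proved $\|\Gamma_k\|\le C_kN^{\lfloor k/2\rfloor}$.

To my knowledge, in arbitrary dimension, (1) was open whenever $2\le k\le N-2$, and (2) was open whenever $4\le k\le N-4$.

### New results

**Theorem A (the Carlen–Lieb–Reuvers conjecture).** For every $N\ge2$,
$$\operatorname{Tr}\Gamma_2^2\le\frac N4\Big(N+(N-2)\|\Gamma_1\|\Big)\le\binom N2,\qquad S(\gamma_2)\ge\ln\binom N2 .$$
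For $N\ge3$, only Slater determinants have $\operatorname{Tr}\Gamma_2^2=\binom N2$ or $S(\gamma_2)=\ln\binom N2$.

In the next two theorems, $C$ is an absolute constant.

**Theorem B.** Let $k<N$. Both inequalities in (1) hold, with equality only for Slater determinants, if $k=3$ or if $N\ge Ck^5$.

**Theorem C.** Let $k\le N$ be even. Then (2) holds if $k=4$ or if $N\ge Ck^4$. The constant is the best one that is independent of $d$.

**Theorem D.** Let $1\le k\le N-1$ and $\sigma^2=k(N-k)/N$. Then
$$\operatorname{Tr}\Gamma_k^2\le\sqrt8\,\sigma\binom Nk,\qquad S(\gamma_k)\ge\ln\binom Nk-0.58 .$$
If $N$ and $k$ are even, then also $\|\Gamma_k\|\le2\sigma\binom{N/2}{k/2}$.

The bounds (1), (2) and those of Theorem D extend to mixed states by convexity. We do not prove the exact inequalities (1) and (2) outside the stated ranges and their images under $k\mapsto N-k$.

### The method

Friedmann, Hanlon, Stanley and Wachs [FHSW] view the generalized Jacobi relation as an operator that exchanges entries between two antisymmetric columns. The underlying module is multiplicity-free. The operator is therefore a scalar on each two-column constituent, and the scalar can be read off from one coefficient of one vector. They use this to identify a kernel.

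We use the whole spectrum to obtain inequalities. We apply exchange operators to partial contractions of $\Gamma_k$ with $\psi$. The expectations form a symmetric matrix, each row of which lies in an explicit cone. The conjecture then follows from a small linear program, in the spirit of Delsarte's method [D]. The idea of estimating $\|\Gamma_2\|_{\rm HS}$ through such contractions is already present in [C1].

## 2. The spectrum of the exchange operators

Let $n\ge k$, and let $\Pi$ be the projection of $\mathfrak h^{\otimes k}\otimes\mathfrak h^{\otimes n}$ onto $\Lambda^k\otimes\Lambda^n$. For $0\le s\le k$, let $\tau_s$ swap the first $s$ factors of the first group with the first $s$ factors of the second. Define
$$E_s=\binom ks\binom ns\,\Pi\tau_s\Pi .$$

**Lemma 1.** There is an orthogonal decomposition $\Lambda^k\otimes\Lambda^n=\bigoplus_{h=0}^kV_h$, with $V_k=\Lambda^{k+n}$, such that $E_s$ acts on $V_h$ as a scalar $e^{(n)}_s(h)$. With $c=n-k$, these scalars are given by
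$$\sum_{s=0}^ke_s^{(n)}(h)\,v^s=(1+v)^{k-h}\sum_{j=0}^h\binom hj\binom{c+h}j(-v)^j. \tag{3}$$

*Proof.* By Pieri's rule, $\Lambda^k\otimes\Lambda^n$ is a sum of inequivalent irreducible $U(d)$-modules $V_h$, whose diagrams have columns of lengths $n+h$ and $k-h$. Here $V_h=0$ if $n+h>d$. By Schur's lemma, $E_s$ is a scalar on each $V_h$.

On $(x_1\wedge\dots\wedge x_k)\otimes(y_1\wedge\dots\wedge y_n)$, the operator $E_s$ is the sum over all ways of exchanging a set of $s$ of the $x$'s with a set of $s$ of the $y$'s. The bijection between the two sets is immaterial, since changing it multiplies both wedges by the same sign.

Let $u_1,\dots,u_d$ be the standard basis. Put $w=u_1\wedge\dots\wedge u_{k-h}$ and $B=\{k-h+1,\dots,n+h\}$. A highest weight vector of $V_h$ is
$$\zeta=\sum_{I\subset B,\ |I|=h}\operatorname{sgn}(I,B\setminus I)\,(w\wedge u_I)\otimes(w\wedge u_{B\setminus I}).$$
Let $\zeta_I$ be one term of this sum. Since $E_s$ is self-adjoint, the eigenvalue is $\langle E_s\zeta_I,\zeta\rangle/\langle\zeta_I,\zeta\rangle$.

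An exchange applied to $\zeta_I$ gives zero unless it selects the same factors of $w$ on both sides. Suppose it selects $s-j$ factors of $w$, together with $j$ elements of $I$ and $j$ elements of $B\setminus I$. The result is $(-1)^j$ times a term of $\zeta$. There are $\binom{k-h}{s-j}\binom hj\binom{c+h}j$ such exchanges, which proves (3). ∎

For $n=k+1$ and $h=k-i$, we get $1-e_k^{(n)}(h)=1+(n-i)(-1)^{n-i}$. These are the eigenvalues found in [FHSW]. In general the $e_s^{(n)}(h)$ are, up to sign, the eigenvalues of the Johnson scheme [D].

We write $P_h$ for the projection onto $V_h$. Note that $e_0^{(n)}(h)=1$.

## 3. A symmetric matrix

Assume $N\ge2k$, and put $A=\Gamma_k$ and $X=\operatorname{Tr}\Gamma_k^2$. Multi-indices are tuples with entries in $\{1,\dots,d\}$, and juxtaposition denotes concatenation. We write $A(P;Q)$ for the matrix entries of $A$ on $\mathfrak h^{\otimes k}$.

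For $0\le r\le k$ and $|K|=k-r$, define $\xi_{r,K}\in\Lambda^k\otimes\Lambda^{N-r}$ by
$$\xi_{r,K}(P;R)=\sum_{|L|=r}A(P;LK)\,\psi(LR).$$
For $0\le r,h,s\le k$, set
$$W_{rh}=\binom kr\binom Nr\sum_K\|P_h\xi_{r,K}\|^2\ \ge0,\qquad Z_{rs}=\sum_{h=0}^kW_{rh}\,e_s^{(N-r)}(h). \tag{4}$$

**Proposition 2.**

(a) $Z_{rs}=Z_{sr}$ for all $r,s$.

(b) $Z_{00}=X$ and $W_{kk}\ge X^2/\binom Nk$.

(c) $Z_{10}\le k\|\Gamma_1\|X\le kX$. If $Z_{10}=kX$, then $\psi$ is a Slater determinant.

*Proof.* (a) By Lemma 1,
$$Z_{rs}=\binom kr\binom ks\frac{N!}{r!\,s!\,(N-r-s)!}\;z_{rs},\qquad z_{rs}=\sum_K\langle\xi_{r,K},\tau_s\xi_{r,K}\rangle .$$
The prefactor is symmetric. Written out,
$$z_{rs}=\sum A(JI;LK)\,\overline{A(J'I;L'K)}\;\psi(LJ'R)\,\overline{\psi(L'JR)},$$
where $|J|=|J'|=s$, $|I|=k-s$, $|L|=|L'|=r$, $|K|=k-r$ and $|R|=N-r-s$.

Use that $A$ is Hermitian, and interchange the first two blocks of arguments in both copies of $\psi$. The two signs $(-1)^{rs}$ cancel, so the summand equals
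$$A(L'K;J'I)\,\overline{A(LK;JI)}\;\psi(J'LR)\,\overline{\psi(JL'R)} .$$
This is the summand of $z_{sr}$, with $(J,J',I,L,L',K)$ replaced by $(L',L,K,J',J,I)$.

(b) We have $Z_{00}=\sum|A(P;K)|^2=X$. For $r=k$ there is a single vector $\xi=(A\otimes1)\psi$. Since $\psi$ is a unit vector in $V_k=\Lambda^N$,
$$\|P_k\xi\|\ge\langle\psi,\xi\rangle=X\Big/\binom Nk .$$
This gives the bound on $W_{kk}$.

(c) From the definition, $Z_{10}=k\operatorname{Tr}[\Gamma_k^2(\Gamma_1\otimes1)]$, which gives the bound. If $Z_{10}=kX$, then $((1-\Gamma_1)\otimes1)\Gamma_k=0$, because $1-\Gamma_1\ge0$. A partial trace gives $(1-\Gamma_1)\Gamma_1=0$. So $\Gamma_1$ is a projection of rank $N$, and $\psi$ spans the $N$th exterior power of its range. ∎

## 4. Proof of Theorem A

For $N=2$ we have $\operatorname{Tr}\Gamma_2^2=1$. For $N=3$ we have
$$\operatorname{Tr}\Gamma_2^2=\operatorname{Tr}\Gamma_1^2\le3\|\Gamma_1\|\le\tfrac34(3+\|\Gamma_1\|),$$
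and $\operatorname{Tr}\Gamma_1^2=3$ only if $\Gamma_1$ is a projection.

Let $N\ge4$ and $k=2$. Formula (3) gives the following table.

| | $h=0$ | $h=1$ | $h=2$ |
|---|---|---|---|
| $e_1^{(n)}(h)$ | $2$ | $2-n$ | $-2n$ |
| $e_2^{(n)}(h)$ | $1$ | $1-n$ | $\binom n2$ |

We take one inequality from each row of (4).

*Row $0$, where $n=N$.* The quantity $2e_2+\frac{N-2}2e_1$ equals $N$ for $h=0,2$ and is negative for $h=1$. Hence
$$2Z_{02}\le NZ_{00}-\tfrac{N-2}2Z_{01}. \tag{5}$$
This is a refinement of Yang's bound; compare [C2].

*Row $1$, where $n=N-1$.* Here $e_2\ge2-N$ for every $h$. Hence
$$-Z_{12}\le(N-2)Z_{10}. \tag{6}$$

*Row $2$, where $n=N-2$.* The values of $2-e_1$ are $0$, $N-2$ and $2(N-1)$. Hence
$$2(N-1)W_{22}\le2Z_{20}-Z_{21}. \tag{7}$$

Since $Z$ is symmetric, we may insert (5) and (6) into (7). With Proposition 2 this gives
$$\frac{4X^2}N\le2(N-1)W_{22}\le NX+\frac{N-2}2Z_{10}\le\big(N+(N-2)\|\Gamma_1\|\big)X .$$
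Dividing by $X$ proves the bound on $\operatorname{Tr}\Gamma_2^2$, and the entropy bound follows.

If $X=\binom N2$, the same chain forces $Z_{10}=2X$, so $\psi$ is a Slater determinant. Equality in the entropy bound forces $X=\binom N2$. ∎

## 5. A general criterion, and the case $k=3$

**Lemma 3.** Let $N\ge2k$. Let $(\nu_{rs})_{0\le r,s\le k}$ be a real antisymmetric matrix, and put
$$F(r,h)=\sum_s\nu_{rs}\,e_s^{(N-r)}(h).$$
Suppose that $F(r,h)\ge0$ for $r\ne h$, that $F(r,r)=0$ for $0<r<k$, and that $F(k,k)>0$. Then (1) holds, with equality only for Slater determinants.

*Proof.* The matrix $\binom kr e_s^{(N-r)}(r)$ is symmetric in $r$ and $s$. Indeed, by (3) its generating function is
$$\sum_{r,s}\binom kr e_s^{(N-r)}(r)\,u^rv^s=\sum_j\binom kj\binom{N-k}j(-uv)^j(1+u+v)^{k-j}.$$
Pairing this matrix with $\nu$ gives $\sum_r\binom krF(r,r)=0$. Hence $F(0,0)=-F(k,k)$.

Since $Z$ is also symmetric,
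$$0=\sum_{r,s}\nu_{rs}Z_{rs}=\sum_{r,h}F(r,h)W_{rh}\ge F(k,k)\,(W_{kk}-W_{00}).$$
Therefore
$$X^2\Big/\binom Nk\le W_{kk}\le W_{00}\le Z_{00}=X,$$
which proves (1).

Equality forces $W_{0h}=0$ for $h>0$. Since $e_1^{(N)}(0)=k$, we then have $Z_{10}=Z_{01}=kX$, and Proposition 2(c) applies. ∎

**Proof of Theorem B for $k=3$.** The cases $N=4,5$ reduce to $k=1,2$ under $k\mapsto N-k$. So let $a=N-3\ge3$. In row $r$ we have $c=a-r$, and (3) gives:

| $h$ | $e_1$ | $e_2$ | $e_3$ |
|---|---|---|---|
| $0$ | $3$ | $3$ | $1$ |
| $1$ | $1-c$ | $-2c-1$ | $-c-1$ |
| $2$ | $-2c-3$ | $\frac12(c+2)(c-3)$ | $\binom{c+2}2$ |
| $3$ | $-3(c+3)$ | $3\binom{c+3}2$ | $-\binom{c+3}3$ |

Take the antisymmetric matrix with
$$\nu_{10}=2a^2-a+2,\quad \nu_{20}=3a-2,\quad \nu_{30}=4a-4,\quad \nu_{21}=2-a,\quad \nu_{31}=-4,\quad \nu_{32}=4 .$$
Substitution gives these values of $F(r,h)$:

| | $h=0$ | $h=1$ | $h=2$ | $h=3$ |
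|---|---|---|---|---|
| $r=0$ | $-2(a+2)(3a-1)$ | $(a+2)(2a^2+3a-4)$ | $\frac12(a^3+5a^2+22a+8)$ | $\frac16(4a^4+29a^3-7a^2-110a+192)$ |
| $r=1$ | $2a(a+1)$ | $0$ | $\frac12(a+3)(a^2+4)$ | $\frac16(a+4)(5a^2-11a-6)$ |
| $r=2$ | $0$ | $a(a+2)$ | $0$ | $\frac13(a+2)(a+4)(2a-3)$ |
| $r=3$ | $4(a-1)$ | $0$ | $2(a+1)(a-2)$ | $2(a+2)(3a-1)$ |

For $a\ge3$ they satisfy the hypotheses of Lemma 3. ∎

## 6. Proof of Theorem B for $N\ge Ck^5$

From now on, all constants implied by $O(\cdot)$ are absolute. The next lemma says that, with suitable weights, a combination of the $e_s^{(n)}(h)$ is dominated by the terms with $s$ near $h$.

**Lemma 4.** Let $c=n-k\ge0$, let $0<\theta\le1/32$, and let $r$ be an integer. Let $Q_0,\dots,Q_k>0$. Suppose that the quantities
$$U_s=(k-s)\frac{Q_{s+1}}{Q_s}\quad(s<k),\qquad D_s=\frac{s^2}{c+1}\,\frac{Q_{s-1}}{Q_s}\quad(s>0)$$
are at most $8$ when $r+s$ is even, and at most $2\theta$ when $r+s$ is odd. Let $|\mu_s|\le\beta Q_s$, and put
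$$f(h)=\frac1{\binom{c+h}hQ_h}\sum_s(-1)^s\mu_s\,e_s^{(n)}(h).$$
Then, with $\mu_{-1}=\mu_{k+1}=0$,
$$f(h)=\begin{cases}\dfrac{\mu_h}{Q_h}+O(\beta\theta),& r+h\text{ odd},\\[3mm] \dfrac1{Q_h}\Big(\dfrac{h^2}{c+1}\mu_{h-1}+\mu_h-(k-h)\mu_{h+1}\Big)+O(\beta\theta),& r+h\text{ even}.\end{cases}$$

*Proof.* Replace $v$ by $-v$ in (3), and put $j=h-i$. This gives
$$f(h)=\sum_{i=0}^h\sum_{l=0}^{k-h}(-1)^l\binom{k-h}l\binom hi\frac{h(h-1)\cdots(h-i+1)}{(c+1)\cdots(c+i)}\,\frac{\mu_{h+l-i}}{Q_h}.$$
Consider the path that starts at $h$, takes $l$ steps up, and then takes $i$ steps down. Give a step up from $s$ the weight $U_s$, and a step down from $s$ the weight $D_s$. The $(i,l)$ term is at most $\beta$ times the product of these weights in absolute value.

The parity of $r+s$ alternates along the path. Put $p=i+l$. The product is at most $(16\theta)^{\lceil p/2\rceil}$ if $r+h$ is odd, and at most $8(16\theta)^{\lfloor p/2\rfloor}$ if $r+h$ is even. There are at most $p+1$ terms for each $p$.

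Thus the terms with $p\ge1$ in the odd case, and those with $p\ge2$ in the even case, sum to $O(\beta\theta)$. The remaining terms are the ones displayed. ∎

We now construct a matrix for Lemma 3. Put $\theta=k^3/N$, so that $\theta\le1/(Ck^2)$.

**Weights.** Define $M_0,\dots,M_{2k}$ by $M_0=1$ and
$$M_{2m+1}=\frac{M_{2m}}{k-m}\quad(0\le m<k),\qquad M_{2m}=\frac{m^2}NM_{2m-1}\quad(1\le m\le k).$$
In row $r$ we use Lemma 4 with $n=N-r$ and $Q_s=M_{r+s}$. Then $c+1\ge N/2$ and $N/(c+1)=1+O(\theta)$.

If $r+s=2m$, then $s\le2m$ and $k-s\le2(k-m)$. So
$$U_s=\frac{k-s}{k-m}\le2,\qquad D_s=\frac{s^2N}{m^2(c+1)}\le8 .$$
If $r+s=2m-1$, then
$$U_s=\frac{(k-s)m^2}N\le\theta,\qquad D_s=\frac{s^2(k-m+1)}{c+1}\le2\theta .$$
So the weights satisfy the hypotheses of Lemma 4.

**The matrix.** For $t\in\mathbb R^k$, set $\mu_{00}=\mu_{kk}=0$ and
$$\mu_{rs}=\begin{cases}t_mM_{2m-1},&r+s=2m-1,\\[1mm] (r-m)\Big(\dfrac{2t_m}m+\dfrac{t_{m+1}}{k-m}\Big)M_{2m},&r+s=2m,\ 0<m<k.\end{cases}$$
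The matrix $\nu_{rs}=(-1)^s\mu_{rs}$ is antisymmetric. When $r+s=2m$ we have $|r-m|\le\min(m,k-m)$. Hence $|\mu_{rs}|\le3\|t\|_\infty M_{r+s}$ for all $r,s$.

Let $f(r,h)$ be the function of Lemma 4 in row $r$. It is a positive multiple of $F(r,h)$ and is linear in $t$. Up to errors $O(\theta\|t\|_\infty)$, Lemma 4 gives
$$f(r,h)\approx\begin{cases}t_m,&r+h=2m-1,\\[1mm] t_m\Big(1+\dfrac{(h-m)^2}{m^2}\Big)-t_{m+1},&r+h=2m,\ 0<m<k,\\[2mm] t_k,&r=h=k.\end{cases} \tag{8}$$
For the middle line, put $x=h-m=m-r$. The three main terms are then
$$\frac{(m+x)^2}{m^2}t_m-x\Big(\frac{2t_m}m+\frac{t_{m+1}}{k-m}\Big)-\frac{k-m-x}{k-m}t_{m+1},$$
and the parts linear in $x$ cancel.

**Choice of $t$.** For $0<m<k$, write $f(m,m)=t_m-t_{m+1}+\varepsilon_m(t)$. By (8), $\varepsilon_m$ is a linear functional with $|\varepsilon_m(t)|\le C_1\theta\|t\|_\infty$, where $C_1$ is absolute. Consider the linear system
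$$t_m=1-\sum_{j=m}^{k-1}\varepsilon_j(t),\qquad1\le m\le k. \tag{9}$$
If $C_1k\theta\le1/3$, its right side is a contraction in the maximum norm. So (9) has a solution, and this solution satisfies $1/2\le t_m\le3/2$.

For this $t$ we have $f(m,m)=0$ exactly for $0<m<k$, and $t_m-t_{m+1}=O(\theta)$. By (8):

- $f(r,h)\ge\frac12-O(\theta)$ if $r+h$ is odd or $r=h=k$;
- $f(r,h)\ge\frac1{2k^2}-O(\theta)$ if $r+h$ is even and $r\ne h$.

Since $\theta\le1/(Ck^2)$, all these values are positive once $C$ is large enough. Lemma 3 completes the proof. ∎

## 7. Proof of Theorem C

Let $\Phi\in\Lambda^k$ be a unit vector, with reduced density matrices $\Gamma_s^\Phi$ of trace $\binom ks$. Apply Lemma 1 to $\Phi\otimes\psi$, and write $e_s=e_s^{(N)}$. The numbers $w_h=\|P_h(\Phi\otimes\psi)\|^2$ sum to $1$, and
$$y_s:=\sum_hw_he_s(h)=\operatorname{Tr}\big[\Gamma_s^\Phi\,\Gamma_s\big]\ge0,\qquad y_k=\langle\Phi,\Gamma_k\Phi\rangle .$$
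Consequently $\|\Gamma_k\|\le\lambda$ whenever there are $\alpha_s\ge0$ such that
$$e_k(h)+\sum_{s\text{ odd}}\alpha_se_s(h)\le\lambda\qquad(0\le h\le k). \tag{10}$$
Write $N=2q$ and $k=2p$.

**The case $k=4$.** The case $N=4$ is trivial, so let $q\ge3$. Formula (3) gives:

| $h$ | $e_1$ | $e_3$ | $e_4$ |
|---|---|---|---|
| $0$ | $4$ | $4$ | $1$ |
| $1$ | $6-N$ | $10-3N$ | $3-N$ |
| $2$ | $6-2N$ | $(N-2)(N-5)$ | $\binom{N-2}2$ |
| $3$ | $4-3N$ | $\frac{12-N}3\binom{N-1}2$ | $-\binom{N-1}3$ |
| $4$ | $-4N$ | $-4\binom N3$ | $\binom N4$ |

Take $\alpha_1=(q-1)^2/8$, $\alpha_3=(q-3)/8$ and $\lambda=\binom q2$. For $h=0,\dots,4$, the right side of (10) minus the left side equals
$$0,\qquad\tfrac14(q-1)q(q+1),\qquad0,\qquad\tfrac16(q-1)q(q+1)(q+2),\qquad0 .$$
So (10) holds.

**The case $N\ge Ck^4$.** Put $c=N-k$ and $\theta=k^3/N$. Define $Q_0=1$ and
$$Q_{s+1}=\frac{Q_s}{k-s}\quad(s\text{ even}),\qquad Q_{s+1}=\frac{(s+1)^2}{c+1}Q_s\quad(s\text{ odd}).$$
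Then $U_s$ and $D_s$ equal $1$ for even $s$, and are at most $2\theta$ for odd $s$. So Lemma 4 applies with $r=0$.

For $t=(t_0,\dots,t_{p+1})$, put
$$\mu_0=t_0,\qquad\mu_{2m-1}=t_mQ_{2m-1}\quad(1\le m\le p),\qquad\mu_k=-t_{p+1}Q_k,$$
and let the other $\mu_s$ vanish. Up to errors $O(\theta\|t\|_\infty)$, Lemma 4 gives
$$f(2m)\approx t_m-t_{m+1}\quad(0\le m\le p),\qquad f(2m-1)\approx t_m\quad(1\le m\le p).$$
Since $k\theta\le1/C$, the contraction argument used for (9) applies. It gives $t$ with entries in $[\frac12,\frac32]$ and $t_{p+1}=1$, such that $f(h)=0$ for all even $h$. Then $f(h)>0$ for all odd $h$.

Thus (10) holds with $\alpha_s=\mu_s/Q_k>0$ and $\lambda=\mu_0/Q_k$, and it is an equality for even $h$. The numbers $\alpha_s$ and $\lambda$ do not depend on $d$.

**Identification of $\lambda$.** We test on Yang's pairing states. Let $d=2\ell$ and $\omega=\sum_{i=1}^{\ell}u_{2i-1}\wedge u_{2i}$. Let $\Phi$ and $\psi$ be the normalizations of $\omega^{\wedge p}$ and $\omega^{\wedge q}$. Both are fixed by the compact symplectic group $G\subset U(2\ell)$.

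An irreducible polynomial representation of $U(2\ell)$ has a nonzero $G$-fixed vector only if all its columns have even length [M, VII.6]. So $w_h=0$ for odd $h$, and therefore
$$\lambda=y_k+\sum_{s\text{ odd}}\alpha_sy_s .$$

For odd $s$, the element $-1\in G$ acts as $-1$ on $\Lambda^s$. Every eigenspace of $\Gamma_s^\Phi$ is then a nontrivial $G$-module, so it has dimension at least $2\ell$. Hence $\|\Gamma_s^\Phi\|\le\binom ks/(2\ell)$, and $y_s\to0$ as $\ell\to\infty$.

Finally, $\Phi$ and $\psi$ are uniform superpositions of $\binom\ell p$ and $\binom\ell q$ products of pairs. Counting, as in [CLR, §3], gives
$$y_k=\frac{\binom\ell{q-p}\binom{\ell-q+p}p^2}{\binom\ell q\binom\ell p}\longrightarrow\binom qp\qquad(\ell\to\infty).$$
So $\lambda=\binom qp$. The same limit shows that the constant in (2) cannot be lowered, in either case. ∎

## 8. Proof of Theorem D

Apply Lemma 1 to $\psi\otimes\psi\in\Lambda^N\otimes\Lambda^N$, and put $w_h=\|P_h(\psi\otimes\psi)\|^2$. The expectation of $E_s$ is $X_s=\operatorname{Tr}\Gamma_s^2$.

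For $0<t<1$, set $c=0$ and $v=t/(1-t)$ in (3), and multiply by $(1-t)^N$. The right side becomes
$$\sum_j\binom hj^2(-t)^j(1-t)^{h-j}=\mathcal P_h(1-2t),$$
where $\mathcal P_h$ is the Legendre polynomial. Since $|\mathcal P_h|\le1$ on $[-1,1]$,
$$\sum_{s=0}^NX_s\,t^s(1-t)^{N-s}=\sum_hw_h\,\mathcal P_h(1-2t)\le1. \tag{11}$$

Take $t=k/N$, and let $b_s=\binom Nst^s(1-t)^{N-s}$. This distribution has mean $k$ and variance $\sigma^2$. We use two standard estimates, from [MS, Ch. 10, Lemma 7] and [CT, §9.7]:
$$\frac1{\sqrt8\,\sigma}\le b_k\le\frac1{\sqrt{2\pi}\,\sigma},\qquad H(b):=-\sum_sb_s\ln b_s\le\tfrac12\ln\Big(2\pi e\big(\sigma^2+\tfrac1{12}\big)\Big). \tag{12}$$

Keeping only the term $s=k$ in (11) gives
$$X_k\le t^{-k}(1-t)^{-(N-k)}\le\sqrt8\,\sigma\binom Nk .$$
For even $N$ and $k$, the lower bound in (12), applied to $N/2$ and $k/2$, gives
$$\|\Gamma_k\|\le X_k^{1/2}\le t^{-k/2}(1-t)^{-(N-k)/2}\le2\sigma\binom{N/2}{k/2}.$$

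For the entropy, recall that $s\mapsto S(\gamma_s)$ is concave on $\{0,\dots,N\}$ by strong subadditivity [LR, L]. Using Jensen's inequality twice, and then (11),
$$S(\gamma_k)\ge\sum_sb_sS(\gamma_s)\ge\sum_sb_s\left(\ln\binom Ns-\ln\frac{X_s}{\binom Ns}\right)\ge\sum_sb_s\ln\binom Ns .$$
The function $\ln\binom Ns-\ln b_s$ is affine in $s$. So the last sum equals $\ln\binom Nk-\ln b_k-H(b)$. By (12) and $\sigma^2\ge\frac12$,
$$\ln b_k+H(b)\le\frac12+\frac12\ln\Big(1+\frac1{12\sigma^2}\Big)\le\frac12+\frac12\ln\frac76<0.58 .$$
This completes the proof. ∎
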